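\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{cite,url}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand\bZ{\mathbb Z} \newcommand\bQ{\mathbb Q}
\newcommand\bR{\mathbb R} \newcommand\bC{\mathbb C}
\newcommand\fa{\mathfrak a} \newcommand\fc{\mathfrak c}
\newcommand\fn{\mathfrak n} \newcommand\fp{\mathfrak p}
\newcommand\fP{\mathfrak P}
\newcommand\Nm{\mathrm N}
\newcommand\rd{\operatorname{rd}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorem*}{Theorem}

\begin{document}
\title{Tightness of the Gilbert--Varshamov bound implies a square-root bound for primes in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At small relative distance, the redundancy guaranteed by the Gilbert--Varshamov bound is twice the redundancy forced by the Elias bound and its successors. We show that closing this gap from above, by any method, would solve an open problem in number theory. If the binary Gilbert--Varshamov bound is asymptotically tight, then for each $x$ a number field of large discriminant $D$ has at most $(2\sqrt x+1+o(1))\ln\sqrt{|D|}$ prime ideals of norm at most $x$. The exponent $1/2$ is otherwise known only under the generalized Riemann hypothesis. Tightness over an alphabet of size $q$ gives the exponent $1-1/q$. First-order optimality of the Tsfasman--Vl\u{a}du\c{t}--Zink bound gives the estimate predicted by the Riemann hypothesis, including its constant. These implications come from unconditional lower bounds for codes in terms of number fields.
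\end{abstract}
\begin{IEEEkeywords} information rate, Gilbert--Varshamov bound, Elias bound, number field, Riemann hypothesis.
\end{IEEEkeywords}

\section{Introduction} \label{intro}

Write $A_q(n,d)$ for the largest size of a code of length $n$ and minimum distance at least $d$ over an alphabet with $q$ letters. Put $\theta=1-1/q$ and
\[ \alpha_q(\delta)=\limsup_{n\to\infty} n^{-1}\log_q A_q(n,\lceil\delta n\rceil). \]
The Gilbert--Varshamov (GV) bound is $\alpha_q(\delta)\ge 1-H_q(\delta)$ for $\delta\in[0,\theta]$, where $H_q$ is the $q$-ary entropy function. A conjecture usually attributed to Goppa (see \cite{JV}) says that equality holds when $q=2$. When $q$ is the square of a prime power there is also the Tsfasman--Vl\u{a}du\c{t}--Zink (TVZ) bound $\alpha_q(\delta)\ge 1-\delta-1/(\sqrt q-1)$ \cite{TVZ}.

The upper bounds have been refined many times. Kaipa \cite{Kaipa} merged the Elias and Plotkin bounds into a bound $\alpha_{EP}$, which for $q>2$ satisfies
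\begin{equation} \label{eq:EP}
\alpha_{EP}(\delta)=(\theta-\delta)\,\tfrac{q-1}{q-2}\log_q(q-1),\qquad \delta\in[\tfrac{2q-3}{q(q-1)},\theta].
\end{equation}
Stronger bounds come from linear programming \cite{MRRW,Aalt,BL}, and these were improved in 2026 (see \cite{AG,Barg,ABCR}). Two first-order gaps have survived all of this work. The first is at small distance. The number
\[ c_q=\liminf_{\delta\to0}\frac{1-\alpha_q(\delta)}{\delta\log_q(1/\delta)} \]
is at least $1/2$ by the Hamming bound and at most $1$ by the GV bound, and we know of nothing better. The second is for large alphabets: the upper bounds lie below the Singleton line $1-\delta$ by an amount of order $1/q$, and the TVZ bound lies below it by about $1/\sqrt q$. We relate both gaps to the following problem.

Let $K$ be a number field with discriminant $D_K$. Its \emph{genus} is $g_K=\ln\sqrt{|D_K|}$. Let $\pi_K(x)$ be the number of its nonzero prime ideals of norm at most $x$, and let
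\[ \Lambda(x)=\limsup_{g_K\to\infty}\frac{\pi_K(x)}{g_K},\qquad x\ge2, \]
the upper limit being over all number fields. This is the counterpart of the largest asymptotic ratio of points to genus for curves over a finite field. For curves, Weil's theorem gives a square-root bound. For number fields, the inequalities of Ihara \cite{Ihara} and of Tsfasman and Vl\u{a}du\c{t} \cite[Corollaries A and C]{TV} give
\begin{equation} \label{eq:known}
\Lambda(x)\le\frac{x-1}{\ln x}\ \text{ unconditionally},\qquad
\Lambda(x)\le\frac{\sqrt x-1}{\ln x}\ \text{ under GRH},
\end{equation}
where GRH is the generalized Riemann hypothesis. The zero-free half-planes announced in \cite{QRH,Liu} can be used to lower the unconditional exponent, but they stop well short of $1/2$.

Our first two theorems are unconditional. We read $1/0$ as $+\infty$.

\begin{theorem} \label{thm:bin} (binary codes)
For all $x\ge2$ and $\delta\in(0,1)$,
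\begin{equation} \label{eq:bin}
(1-\alpha_2(\delta))\ln2\ \le\ \frac\delta2\ln x+\frac2{\Lambda(x)}.
\end{equation}
Consequently, if the binary GV bound is tight at the single distance $\delta=1/(1+\sqrt x)$, then
\[ \Lambda(x)\le2\sqrt x+1. \]
\end{theorem}

Thus Goppa's conjecture implies the GRH estimate in \eqref{eq:known} up to a logarithmic factor. To obtain the exponent, tightness to leading order is enough, and there is a statement of this kind for every alphabet.

\begin{theorem} \label{thm:q} (any fixed alphabet)
For each $q\ge2$ there is a constant $C_q$ such that, for all $x\ge2$ and $\delta\in(0,1)$,
\begin{equation} \label{eq:q}
(1-\alpha_q(\delta))\ln q\ \le\ \theta\delta\ln x+\frac{C_q}{\Lambda(x)}.
\end{equation}
Consequently $\Lambda(x)\le x^{\theta/c_q+o(1)}$ as $x\to\infty$.
\end{theorem}

The third theorem concerns the second gap.

\begin{theorem} \label{thm:large} (large alphabets)
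Fix $0<\gamma<1$ and $0<\kappa\le C$. Suppose that
\begin{equation} \label{eq:hyp}
\alpha_q(1-Cq^{-\gamma})\le(C-\kappa+o(1))\,q^{-\gamma}
\end{equation}
as $q\to\infty$ through the squares of primes. Then $\Lambda(x)\le(\kappa^{-1}+o(1))\,x^\gamma/\ln x$.
\end{theorem}

By \eqref{eq:EP} we have $\alpha_{EP}(1-Cq^{-\gamma})=(C+o(1))q^{-\gamma}$, so \eqref{eq:hyp} asks for an improvement of Kaipa's bound by a constant factor. At $\delta=1-2/\sqrt q$ the GV and TVZ bounds both equal $(1+o(1))/\sqrt q$. If this value is correct to first order, then Theorem \ref{thm:large} applies with $(\gamma,C,\kappa)=(\frac12,2,1)$ and gives $\Lambda(x)\le(1+o(1))\sqrt x/\ln x$. This is the GRH estimate with its constant.

The obstructions to better upper bounds that we know of concern a particular relaxation, such as Delsarte's linear program \cite{Sam,Salmon}. The theorems above apply to every method of proof that is valid for all codes. They do not themselves improve a numerical bound for $\alpha_q$, and they leave open the convexity questions of \cite{Kaipa}.

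Several ideas come from earlier work. Manin \cite{Manin} used upper bounds for codes to bound the number of points on curves, and we argue in the same direction. Katsman and Tsfasman \cite{KT} showed that binary subfield subcodes of algebraic geometry codes meet the GV bound to leading order as $\delta\to0$. Their bound is the model for \eqref{eq:bin} and \eqref{eq:q}. Its factor $\theta$ comes from the Frobenius map, which a number field does not have, and we obtain that factor from a norm equation instead. Representing a word by a product of primes is in the spirit of Graham and Sloane \cite{GS} and of Rosenbloom and Tsfasman \cite{RT}. The codes used for Theorem \ref{thm:large} are those of Lenstra \cite{Lenstra} and Guruswami \cite{Gur}, so there only the deduction is ours. To our knowledge Theorems \ref{thm:bin} and \ref{thm:q}, and the resulting link between Goppa's conjecture and GRH, are new.

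Section \ref{prelim} gathers the facts about ideals that we need. Section \ref{proofs} proves the three theorems. Section \ref{conseq} draws further consequences and describes the limits of the method. An auxiliary field extension is constructed in the Appendix.

\section{Small elements of ideals} \label{prelim}

Let $K$ have degree $m$ and genus $g$, with $r_1$ real and $r_2$ complex places. Its root discriminant is $\rd(K)=|D_K|^{1/m}=e^{2g/m}$. We write $\Nm$ for the absolute norm, and we use standard facts from \cite{Lang} freely. In particular, only finitely many fields have genus below a given bound. For $K\ne\bQ$, Minkowski's bound gives $|D_K|\ge\frac\pi3(\frac{3\pi}4)^{m-1}\ge(3/2)^m$, and hence
\begin{equation} \label{eq:mg} m\le5g. \end{equation}
Every distance estimate below comes from the fact that
\begin{equation} \label{eq:norm}
|\Nm\beta|\ge\Nm\fa\quad\text{for each nonzero element $\beta$ of an ideal $\fa$.}
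\end{equation}

We view $K$ inside $\bR^{r_1}\times\bC^{r_2}$, where a nonzero ideal $\fa$ is a lattice of covolume $2^{-r_2}e^g\Nm\fa$. Let $B_K(T)$ be the set of points whose coordinates all have absolute value at most $T$.

\begin{lemma} \label{lem:mink}
If $T^m\ge(2/\pi)^{r_2}e^g\,\Nm\fa$, then $B_K(T)$ contains a nonzero element of $\fa$.
\end{lemma}
\begin{IEEEproof}
The set $B_K(T)$ is compact, convex and symmetric. Its volume $2^{r_1}\pi^{r_2}T^m$ is at least $2^m$ times the covolume of $\fa$, so Minkowski's convex body theorem applies.
\end{IEEEproof}

\begin{lemma} \label{lem:cells}
Let $0<\eta\le1$. The set $B_K(T)$ can be partitioned into at most
\[ 3^{r_1}15^{r_2}\eta^{-m}\le(4/\eta)^m \]
cells, so that two points of one cell differ by at most $\eta T$ in each coordinate. In particular, $|\Nm(\beta-\beta')|\le(\eta T)^m$ whenever $\beta,\beta'\in K$ lie in the same cell.
\end{lemma}
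\begin{IEEEproof}
The interval $[-T,T]$ is covered by $\lceil2/\eta\rceil\le3/\eta$ intervals of length $\eta T$. The disc of radius $T$ is covered by $\lceil2\sqrt2/\eta\rceil^2\le(2\sqrt2+1)^2\eta^{-2}\le15\eta^{-2}$ squares of diameter $\eta T$. Take products and remove overlaps.
\end{IEEEproof}

We call the cells of such a partition \emph{$\eta$-cells}. The next lemma is responsible for the factor $\theta$ in Theorem \ref{thm:q}. If the product of $q$ numbers is known, then approximations to the largest $q-1$ of them approximate the remaining one.

\begin{lemma} \label{lem:prod}
Let $q\ge2$, and let $u,u'\in\bC^q$ satisfy $u_1\cdots u_q=u'_1\cdots u'_q\ne0$. Suppose that $|u_q|=\min_j|u_j|$, that $|u'_q|=\min_j|u'_j|$, and that $|u_j-u'_j|\le\epsilon$ for all $j<q$. Then $|u_q-u'_q|\le2^q\epsilon$.
\end{lemma}
\begin{IEEEproof}
By symmetry we may assume $|u_q|\le|u'_q|=:\rho$. If $\rho\le\epsilon$, then $|u_q-u'_q|\le2\epsilon$. Otherwise $|u_j/u'_j-1|\le\epsilon/\rho<1$ for $j<q$, and so
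\[ \Bigl|\frac{u'_q}{u_q}-1\Bigr|=\Bigl|\prod_{j<q}\frac{u_j}{u'_j}-1\Bigr|\le(1+\epsilon/\rho)^{q-1}-1\le2^{q-1}\epsilon/\rho. \]
Now multiply by $|u_q|\le\rho$.
\end{IEEEproof}

For the constant in Theorem \ref{thm:bin} we use one result of \cite{TV}. For a prime power $t$, let $N_t(K)$ be the number of prime ideals of norm $t$. A sequence of number fields with $g\to\infty$ is \emph{asymptotically exact} if all the limits
\[ \phi_t=\lim N_t(K)/g,\qquad\phi_\bR=\lim r_1/g,\qquad\phi_\bC=\lim r_2/g \]
exist. Since $N_t(K)\le m\le5g$, every sequence with $g\to\infty$ has an asymptotically exact subsequence.

\begin{theorem*} \cite[Corollary C]{TV}
Let $\gamma_0$ be Euler's constant. Every asymptotically exact sequence of number fields satisfies, unconditionally,
\begin{equation} \label{eq:TV}
\sum_t\frac{\phi_t\ln t}{t-1}+\bigl(\tfrac{\gamma_0}2+\ln(2\sqrt\pi)\bigr)\phi_\bR+\bigl(\gamma_0+\ln(2\pi)\bigr)\phi_\bC\le1.
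\end{equation}
\end{theorem*}

\begin{lemma} \label{lem:zeta}
Let $\zeta_K$ be the Dedekind zeta function, and fix $s>1$. Along an asymptotically exact sequence,
\[ \lim\ g^{-1}\ln\bigl(3^{r_1}10^{r_2}\zeta_K(s)\bigr)\le1. \]
\end{lemma}
\begin{IEEEproof}
We have $\ln\zeta_K(s)=-\sum_tN_t(K)\ln(1-t^{-s})$ and $N_t(K)/g\le5$. By dominated convergence,
\[ \lim g^{-1}\ln\zeta_K(s)=-\sum_t\phi_t\ln(1-t^{-s})\le\sum_t\phi_t\ln\frac t{t-1}\le\sum_t\frac{\phi_t\ln t}{t-1}. \]
In the last step the terms with $t=2$ are equal, and for $t\ge3$ we use $\ln\frac t{t-1}\le\frac1{t-1}$. The coefficients of $\phi_\bR$ and $\phi_\bC$ in \eqref{eq:TV} exceed $1.55>\ln3$ and $2.41>\ln10$ respectively. The lemma follows from \eqref{eq:TV}.
\end{IEEEproof}

\section{Proofs of Theorems \ref{thm:bin}, \ref{thm:q} and \ref{thm:large}} \label{proofs}

Each theorem follows from a bound at finite length. Throughout, $1\le d\le n$, and $d(y,z)$ denotes Hamming distance.

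\subsection{Proof of Theorem \ref{thm:bin}}

\begin{proposition} \label{prop:bin}
If $K$ has $n$ distinct prime ideals of norm at most $x$, then for every $s>1$,
\begin{equation} \label{eq:finite}
\frac{2^n}{A_2(n,d)}\le(n\ln x+2)\;x^{d/2}\;e^{s(g+1)}\;3^{r_1}10^{r_2}\zeta_K(s).
\end{equation}
\end{proposition}
\begin{IEEEproof}
We colour $\{0,1\}^n$ so that each colour class has minimum distance at least $d$, and so that the number of colours is at most the right side of \eqref{eq:finite}. The largest class is then the required code.

Let the prime ideals be $\fp_1,\dots,\fp_n$. For a word $y$ put
\[ \fa_y=\prod_i\fp_i^{y_i},\qquad\nu=\lceil\ln\Nm\fa_y\rceil,\qquad T^m=(2/\pi)^{r_2}e^{\nu+g}. \]
By Lemma \ref{lem:mink} we can choose a nonzero $\beta_y\in\fa_y\cap B_K(T)$. Then $(\beta_y)=\fa_y\fc$ for an integral ideal $\fc$. Since $\Nm\fa_y\ge e^{\nu-1}$, we have
\[ \Nm\fc\le X:=(2/\pi)^{r_2}e^{g+1}. \]
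Define $\eta\in(0,1]$ by $\eta^m=x^{-d/2}\,\Nm\fc/X$. Both $T$ and $\eta$ depend only on the pair $(\nu,\fc)$. For each such pair fix a partition of $B_K(T)$ into $\eta$-cells. The colour of $y$ consists of $\nu$, the ideal $\fc$, and the cell containing $\beta_y$.

\emph{The distance.} Let $y\ne z$ have the same colour. Then $\fa_y\fc\ne\fa_z\fc$, so $\beta_y-\beta_z$ is a nonzero element of $\fc(\fa_y+\fa_z)$. The ideal $\fa_y+\fa_z$ is the product of those $\fp_i$ with $y_i=z_i=1$. Hence
\[ \Nm(\fa_y+\fa_z)^2=\Nm\fa_y\,\Nm\fa_z\prod_{y_i\ne z_i}(\Nm\fp_i)^{-1}\ge e^{2\nu-2}x^{-d(y,z)}. \]
By \eqref{eq:norm} and Lemma \ref{lem:cells},
\[ \Nm\fc\;e^{\nu-1}x^{-d(y,z)/2}\le|\Nm(\beta_y-\beta_z)|\le(\eta T)^m=\Nm\fc\;e^{\nu-1}x^{-d/2}. \]
Therefore $d(y,z)\ge d$.

\emph{The number of colours.} The integer $\nu$ takes at most $n\ln x+2$ values. For given $\nu$ and $\fc$, the number of cells is at most
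\[ 3^{r_1}15^{r_2}\,\frac{Xx^{d/2}}{\Nm\fc}\le3^{r_1}10^{r_2}\,\frac{e^{g+1}x^{d/2}}{\Nm\fc}, \]
because $30/\pi<10$. Finally, $X\le e^{g+1}$ gives
\[ \sum_{\Nm\fc\le X}\frac1{\Nm\fc}\le e^{(s-1)(g+1)}\zeta_K(s). \]
These three estimates together give \eqref{eq:finite}.
\end{IEEEproof}

\emph{Proof of \eqref{eq:bin}}: We may assume $\Lambda(x)>0$. Note that $\Lambda(x)$ is finite, since $\pi_K(x)\le mx\le5gx$. Choose an asymptotically exact sequence of fields with $\pi_K(x)/g\to\Lambda(x)$. Apply Proposition \ref{prop:bin} with $n=\pi_K(x)$, which tends to infinity, and $d=\lceil\delta n\rceil$. Take logarithms, divide by $n$, and use Lemma \ref{lem:zeta}. This gives
\[ (1-\alpha_2(\delta))\ln2\le\frac\delta2\ln x+\frac{s+1}{\Lambda(x)}. \]
Letting $s\to1$ proves \eqref{eq:bin}.\\

\emph{Proof of the bound on $\Lambda(x)$}: Put $u=x^{-1/2}$, so that $\delta=u/(1+u)$. If $\alpha_2(\delta)=1-H_2(\delta)$, then \eqref{eq:bin} gives
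\[ \frac2{\Lambda(x)}\ge H_2(\delta)\ln2+\delta\ln u=\ln(1+u)\ge\frac{2u}{2+u}. \]
Hence $\Lambda(x)\le2/u+1=2\sqrt x+1$. Theorem \ref{thm:bin} is proved.

\subsection{Proof of Theorem \ref{thm:q}}

We now represent the $q$ letters in a coordinate by the $q$ primes above a split prime. Changing one letter can cost a factor $x$, where in the binary proof it cost $\sqrt x$. On the other hand, all words give ideals with the same relative norm, so only a fraction $\theta$ of the conjugates has to be recorded.

\begin{proposition} \label{prop:q}
Let $L/K$ be an extension of degree $q\ge2$, and let $G=g_L$. Suppose that all archimedean places of $K$, and $n$ distinct prime ideals of $K$ of norm at most $x$, split completely in $L$. Then
\[ \frac{q^n}{A_q(n,d)}\le x^{\theta d}\,e^{4G+b_qm}, \]
where $b_q$ depends only on $q$.
\end{proposition}
\begin{IEEEproof}
Let the prime ideals be $\fp_1,\dots,\fp_n$, and let $\fP_{i,1},\dots,\fP_{i,q}$ be the primes of $L$ above $\fp_i$. Put $\fn=\prod_i\fp_i$, $P=\Nm\fn$ and $M=qm$. For $y\in\{1,\dots,q\}^n$ let
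\[ \fa_y=\prod_i\fP_{i,y_i}. \]
This ideal has relative norm $\fn$ and absolute norm $P$. Define $T>0$ and $\eta\in(0,1]$ by
\[ T^M=Pe^G,\qquad(2^q\eta)^Me^G=x^{-d}. \]
By Lemma \ref{lem:mink}, applied to $L$, we can choose a nonzero $\beta_y\in\fa_y\cap B_L(T)$. The colour of $y$ has three parts.

\emph{1) The ideal $\fc=\beta_y\fa_y^{-1}$.} It is integral and has norm at most $e^G$. So there are at most $e^{2G}\zeta_L(2)\le e^{2G}2^M$ possibilities.

\emph{2) The element $\Nm_{L/K}\beta_y$.} It lies in $\fn\cap B_K(T^q)$. Partition $B_K(T^q)$ into $\eta_0$-cells, where $\eta_0=e^{-G/m}/2$. Since $(\eta_0T^q)^m=2^{-m}P<P$, each cell contains at most one element of $\fn$, by \eqref{eq:norm}. So there are at most $8^me^G$ possibilities.

\emph{3) The approximate position of $\beta_y$.} For each archimedean place $v$ of $K$, number once and for all the $q$ embeddings $L\to K_v$ that extend $K\to K_v$. Let $u_{v,1},\dots,u_{v,q}$ be the images of $\beta_y$. Record an index $j_v$ for which $|u_{v,j_v}|$ is least. The other images, taken in order at each $v$, form $q-1$ points of $B_K(T)$. Record the $\eta$-cell of each of these points. The number of possibilities is at most
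\[ q^m(4/\eta)^{(q-1)m}\le q^m4^M\bigl(2^{qM}e^Gx^d\bigr)^\theta. \]

In total there are at most $x^{\theta d}e^{4G+b_qm}$ colours, with $b_q$ depending only on $q$.

Let $y\ne z$ have the same colour. By part 1, $\beta_y\ne\beta_z$. By part 2, the product $u_{v,1}\cdots u_{v,q}$ is the same nonzero number for both words, at every $v$. By part 3 and Lemma \ref{lem:prod}, every conjugate of $\beta_y-\beta_z$ therefore has absolute value at most $2^q\eta T$. Also, $\beta_y-\beta_z$ lies in $\fP_{i,y_i}$ whenever $y_i=z_i$. So \eqref{eq:norm} gives
\[ Px^{-d(y,z)}\le|\Nm(\beta_y-\beta_z)|\le(2^q\eta T)^M=Px^{-d}. \]
Thus each colour class has minimum distance at least $d$, and we take the largest class.
\end{IEEEproof}

The following lemma, proved in the Appendix, supplies the extension.

\begin{lemma} \label{lem:ext}
For each $q\ge2$ there is a constant $a_q$ with the following property. For every $K\ne\bQ$ and every $x\ge2$, there is an extension $L/K$ of degree $q$ with $g_L\le a_qg$, in which all archimedean places and at least $(\pi_K(x)-2m)/q^2$ prime ideals of norm at most $x$ split completely.
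\end{lemma}

\emph{Proof of \eqref{eq:q}}: Take $C_q=\max\{20\ln q,\ 2q^2(4a_q+5b_q)\}$. If $\Lambda(x)\le20$, then the right side of \eqref{eq:q} is at least $\ln q$, and there is nothing to prove. Otherwise choose fields with $g\to\infty$ and $\pi_K(x)/g\to\Lambda(x)$. Let $n$ be the number of split primes provided by Lemma \ref{lem:ext}. By \eqref{eq:mg}, we eventually have
\[ n\ge\frac{\pi_K(x)-10g}{q^2}\ge\frac{\Lambda(x)\,g}{2q^2}. \]
Hence $4G+b_qm\le(4a_q+5b_q)g\le C_qn/\Lambda(x)$. Proposition \ref{prop:q} with $d=\lceil\delta n\rceil$ now gives \eqref{eq:q}.\\

\emph{Proof of the bound on $\Lambda(x)$}: Fix $0<c<c_q$ and put $\delta=e^{-1}x^{-\theta/c}$. For large $x$, the definition of $c_q$ gives
\[ (1-\alpha_q(\delta))\ln q\ge c\,\delta\ln(1/\delta)=\theta\delta\ln x+c\delta. \]
Comparing with \eqref{eq:q}, we get $\Lambda(x)\le(eC_q/c)\,x^{\theta/c}$. Since $c$ can be taken arbitrarily close to $c_q$, Theorem \ref{thm:q} is proved.

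\subsection{Proof of Theorem \ref{thm:large}}

The next proposition is the construction of \cite{Lenstra,Gur}. We include the proof because the constant matters.

\begin{proposition} \label{prop:crt}
Let $1<w<q$. If $K$ has $n$ distinct prime ideals with norms in $(w,q]$, then $A_q(n,d)\ge w^{n-d}e^{-g}$.
\end{proposition}
\begin{IEEEproof}
Put $T^m=w^{n-d}$. The set $B_K(T/2)$ has volume $(\pi/4)^{r_2}T^m$, and the ring of integers has covolume $2^{-r_2}e^g$. By averaging, some translate of $B_K(T/2)$ contains at least $T^me^{-g}$ integers of $K$. Reduce these integers modulo the $n$ prime ideals, and inject each residue field into the alphabet. The difference of two distinct such integers has norm at most $w^{n-d}$ in absolute value. By \eqref{eq:norm} it lies in at most $n-d$ of the prime ideals. So the two words differ in at least $d$ places.
\end{IEEEproof}

Fix $B>1$. For large $x$, let $q$ be the least square of a prime with $q\ge x$. The prime number theorem gives $q/x\to1$. Put $\Delta=\Lambda(x)-\Lambda(x/B)$, and suppose that $\Delta>0$.

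Choose fields with $g\to\infty$ and $\pi_K(x)/g\to\Lambda(x)$. Along this sequence, the number $n$ of prime ideals with norms in $(x/B,x]$ satisfies $\liminf n/g\ge\Delta$. Proposition \ref{prop:crt} therefore gives
\[ \alpha_q(\delta)\ln q\ge(1-\delta)\ln(x/B)-1/\Delta. \]
Take $\delta=1-Cq^{-\gamma}$ and use \eqref{eq:hyp}. As $x\to\infty$,
\[ 1/\Delta\ge Cq^{-\gamma}\ln(x/B)-(C-\kappa+o(1))q^{-\gamma}\ln q=(\kappa+o(1))\,x^{-\gamma}\ln x. \]
Thus $\Delta\le(\kappa^{-1}+o(1))x^\gamma/\ln x$, and this also holds when $\Delta=0$. In terms of $f(x)=\Lambda(x)x^{-\gamma}\ln x$, it reads
\[ f(x)\le\kappa^{-1}+o(1)+(B^{-\gamma}+o(1))\,f(x/B). \]
The function $f$ is bounded on bounded intervals and $B^{-\gamma}<1$, so iteration shows that $f$ is bounded. Taking upper limits gives $\limsup f\le\kappa^{-1}/(1-B^{-\gamma})$. Letting $B\to\infty$ proves Theorem \ref{thm:large}.

\section{On the consequences of tightness} \label{conseq}

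An asymptotically exact sequence has a \emph{limit zeta function} $\prod_t(1-t^{-s})^{-\phi_t}$. In \cite{TV} this product is shown to converge absolutely for $\operatorname{Re}s\ge1$ unconditionally, and for $\operatorname{Re}s\ge1/2$ under GRH.

\begin{corollary} \label{cor:zeta}
For every $q\ge2$, the limit zeta function of every asymptotically exact sequence of number fields converges absolutely for $\operatorname{Re}s>\theta/c_q$. In particular, if $c_2=1$, then all these functions are holomorphic and have no zeros in $\operatorname{Re}s>1/2$.
\end{corollary}
\begin{IEEEproof}
Theorem \ref{thm:q} gives $\sum_{t\le x}\phi_t\le\Lambda(x)\le x^{\theta/c_q+o(1)}$. By partial summation, $\sum_t\phi_tt^{-\sigma}$ converges for $\sigma>\theta/c_q$. Hence the logarithm of the product converges absolutely and locally uniformly in that half-plane.
\end{IEEEproof}

\begin{corollary} \label{cor:split}
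Assume Goppa's conjecture, and let $R$ be sufficiently large. In all but finitely many number fields $K$ with $\rd(K)\le R$, some rational prime $p\le5(\ln R\,\ln\ln R)^2$ fails to split completely.
\end{corollary}
\begin{IEEEproof}
Put $x=5(\ln R\,\ln\ln R)^2$. A field with no such prime has $\pi_K(x)=m\,\pi_\bQ(x)$ and $g\le\frac m2\ln R$. If there were infinitely many of them, Theorem \ref{thm:bin} would give $2\pi_\bQ(x)/\ln R\le2\sqrt x+1$. But the left side is $(\sqrt5+o(1))\sqrt x$ as $R\to\infty$.
\end{IEEEproof}

Proposition \ref{prop:bin} also applies when the relative distance tends to zero with the length. Consider the following uniform version of the statement $c_2=1$, for a fixed $c>0$:
\begin{equation} \label{eq:unif}
\ln\frac{2^n}{A_2(n,d)}\ge(1-o(1))\,d\ln\frac nd\qquad\text{whenever $n/d\to\infty$ and $d\ge n^{1-c}$.}
\end{equation}
BCH codes rule out $c>1/2$. Any positive $c$ has a consequence for the ordinary integers.

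\begin{corollary} \label{cor:ankeny}
Assume \eqref{eq:unif} for some $c>0$, and fix $\epsilon>0$. For every sufficiently large integer $Q$, the primes $p\le(\ln Q)^{2+\epsilon}$ that do not divide $Q$ generate a subgroup of $(\bZ/Q\bZ)^\times$ of index at most $(\ln Q)^{(2+\epsilon)/c}$.
\end{corollary}
\begin{IEEEproof}
Put $x=(\ln Q)^{2+\epsilon}$, and suppose that the index $m$ exceeds $x^{1/c}$ for infinitely many $Q$. Let $K$ be the subfield of the $Q$-th cyclotomic field fixed by the subgroup. It has degree $m$ and genus $g\le\frac m2\ln Q$, and the primes in question split completely in it. At most $\log_2Q$ primes divide $Q$, so $n=\pi_K(x)\ge mx/(2\ln x)$ for large $Q$.

Choose $\tau$ with $\frac12<\tau<1-\frac1{2+\epsilon}$, and put $d=\lceil nx^{-\tau}\rceil$. Since $n\ge m>x^{1/c}$, we have $d\ge n^{1-c}$. Also $d\ge mx^{1-\tau}/(2\ln x)$, so $m\ln Q=o(d)$. Proposition \ref{prop:bin} with $s=2$, together with $\zeta_K(2)\le2^m$, gives
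\[ \ln\bigl(2^n/A_2(n,d)\bigr)\le\tfrac12d\ln x+o(d). \]
By \eqref{eq:unif} the same quantity is at least $(\tau-o(1))\,d\ln x$. This is a contradiction.
\end{IEEEproof}

For comparison, GRH implies that the primes up to $O((\ln Q)^2)$ generate the whole group \cite{Bach}. The exponent $2$ is again the one predicted by GRH.

We end with three limits of these results. First, the codes above are not linear, so we obtain no obstruction to upper bounds that hold only for linear codes. Second, Corollary \ref{cor:zeta} concerns limit zeta functions, and we do not deduce GRH for any individual field. Third, the results are no evidence against Goppa's conjecture. Under GRH, \eqref{eq:known} gives $2/\Lambda(x)>\ln(1+x^{-1/2})$, and the right side is the maximum over $\delta$ of $H_2(\delta)\ln2-\frac\delta2\ln x$. So the lower bound \eqref{eq:bin} then stays below the GV bound at every distance.

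\appendices
\section{An extension with many split primes}

We prove Lemma \ref{lem:ext}. Put $R=\rd(K)$. By the prime number theorem for progressions, there are distinct primes $\ell_1,\ell_2\equiv1\pmod{2q}$ in the interval $(R^2,\lambda_qR^2]$, where $\lambda_q$ depends only on $q$. Let $F_i$ be the subfield of degree $q$ of the $\ell_i$-th cyclotomic field. It is totally real, because $(\ell_i-1)/q$ is even. The compositum $E=F_1F_2$ is totally real and unramified outside $\ell_1\ell_2$, and it has Galois group $(\bZ/q\bZ)^2$ over $\bQ$.

We claim that $E\cap K=\bQ$. A subfield $E'\ne\bQ$ of $E$ is Galois over $\bQ$ and is ramified at some $\ell_i$, with index $e\ge2$. The exponent of $\ell_i$ in its discriminant is then at least $(1-1/e)[E':\bQ]$, so $\rd(E')\ge\sqrt{\ell_i}>R$. Every subfield of $K$ has root discriminant at most $R$, which proves the claim. Hence $\operatorname{Gal}(EK/K)=(\bZ/q\bZ)^2$.

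At most $2m$ prime ideals of $K$ divide $\ell_1\ell_2$. Every other prime ideal is unramified in $EK$ and has a Frobenius element in $(\bZ/q\bZ)^2$. Any pair of integers is a multiple of a coprime pair, so every element of this group lies in a cyclic subgroup of order $q$. There are at most $q^2$ such subgroups. One of them, say $H$, therefore contains the Frobenius elements of at least $(\pi_K(x)-2m)/q^2$ prime ideals of norm at most $x$.

Let $F$ be the subfield of $E$ fixed by $H$, and let $L=KF$. Then $[L:K]=q$, and the chosen prime ideals split completely in $L$. So do the archimedean places, since $F$ is totally real. Finally,
\[ \rd(L)\le\rd(K)\rd(F)\le R\,\ell_1\ell_2\le\lambda_q^2R^5. \]
Together with \eqref{eq:mg}, this gives
\[ g_L=\tfrac{qm}2\ln\rd(L)\le5qg+qm\ln\lambda_q\le5q(1+\ln\lambda_q)\,g, \]
which completes the proof.

\end{document}
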